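\documentclass[11pt,leqno]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{introtheorem}{Theorem}
\renewcommand{\theintrotheorem}{\Alph{introtheorem}}
\setlist[description]{font=\normalfont\itshape}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\rL}{\mathrm{L}}
\newcommand{\rE}{\mathrm{E}}
\newcommand{\bo}{\mathcal{B}}

\title{A short proof of the Houdayer--Raum non-amenability theorem
for groups acting on trees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{quote}
\textbf{Abstract.}
Houdayer and Raum proved that a closed non-amenable group of automorphisms of a
locally finite tree that acts minimally, but not locally 2-transitively, has a
non-amenable group von Neumann algebra. We give a short proof that uses neither
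free products of von Neumann algebras nor Bass--Serre theory. It consists of one
inequality for the Plancherel trace and a count of half-trees. The same argument
shows that amenability of the group von Neumann algebra forces 2-transitivity on
the boundary.
\end{quote}

\section{Introduction}

The closed subgroups of the automorphism group of a locally finite tree range
from discrete free groups to rank one algebraic groups over non-Archimedean local
fields, and they include non-linear examples such as the groups of Burger and
Mozes \cite{BM}. Their representation theory varies accordingly. Recall that a
group is of type I if all von Neumann algebras generated by its unitary
representations are of type I. The algebraic examples have this property
\cite{Be}, whereas a discrete group has it only if it is virtually abelian
\cite{Th}. The type I conjecture, which goes back to Nebbia \cite{Ne}, predicted
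that 2-transitivity on the boundary of the tree is a sufficient condition. It was
recently proved by Houdayer and Morando \cite{HM}. The present article concerns
necessary conditions, starting from the following result of Houdayer and Raum.

\begin{introtheorem}[{\cite[Theorems A and E]{HR}}]\label{thm:A}
Suppose that $G$ is a closed non-amenable group of automorphisms of a locally
finite tree, and that its action is minimal. If $G$ is of type {\rm I}, or if
$\mathrm{C}^*_{\max}(G)$ is nuclear, then the action is locally 2-transitive.
\end{introtheorem}

Here \emph{minimal} means that no proper non-empty subtree is invariant.
\emph{Locally 2-transitive} means that for any adjacent vertices $o,o'$, the
group fixing both of them permutes the remaining neighbours of $o'$ transitively.
This is the convention of \cite{HR}. It is the usual condition at vertices of
degree at least three, and it is void at the others. Theorem~\ref{thm:A} follows
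from the main theorem of \cite{HR}, which concerns the group von Neumann algebra
$\rL(G)$.

\begin{introtheorem}[{\cite[Theorem C]{HR}}]\label{thm:B}
Suppose that $G$ is a closed non-amenable group of automorphisms of a locally
finite tree, and that its action is minimal but not locally 2-transitive. Then
$\rL(G)$ is not amenable.
\end{introtheorem}

The proof in \cite{HR} first passes to a cocompact action on a thick tree. A case
analysis of the resulting graph of groups then locates a free product inside a
corner of $\rL(G)$. Finally, Dykema's theorem on free products of hyperfinite von
Neumann algebras \cite{Dy} supplies an interpolated free group factor. Two
improvements have appeared since. Caprace, Kalantar and Monod
\cite[Corollary D]{CKM} showed that, in Theorem~\ref{thm:A}, the type I property
implies 2-transitivity on the boundary. They use boundary representations and
Glimm's theorem, and do not obtain Theorem~\ref{thm:B}. Houdayer and Morando
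\cite[Appendix]{HM} reach the same conclusion from amenability of $\rL(G)$, by an
argument that builds on Theorem~\ref{thm:B}.

Our purpose is to give a direct and elementary proof of Theorem~\ref{thm:B}.
Local 2-transitivity is a statement about segments of length two, and the proof
is the same for segments of any length. It therefore also gives the improvements
just mentioned.

\begin{introtheorem}\label{thm:C}
Let a non-amenable locally compact group $G$ act properly and minimally on a tree
$T$, and assume that $\rL(G)$ is amenable. Then the stabiliser of any oriented
edge acts transitively on the geodesic segments of any given length that start
with this edge. Moreover, $G$ acts 2-transitively on $\partial T$.
\end{introtheorem}

For closed subgroups of $\Aut(T)$ with $T$ locally finite, this statement is
known from \cite{HM}, so our contribution is the proof. Allowing arbitrary proper
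actions costs nothing, and it lets us recover the remaining non-amenability
criteria of \cite{HR}. We write $G^+$ for the subgroup preserving both classes of
the bipartition of $T$, and we call $T$ \emph{thick} if all degrees are at least
three.

\begin{introtheorem}[{\cite[Theorem D]{HR}}]\label{thm:D}
Let a non-amenable locally compact group $G$ act properly on a tree $T$, and
assume that $\rL(G)$ is amenable. Then $X=G^+\backslash T$ is a tree. If in
addition $T$ is thick and $X$ is finite, then $X$ is a single edge.
\end{introtheorem}

The idea of the proof is as follows. A conditional expectation onto $\rL(G)$
attaches to a vertex $o$ a finite, finitely additive measure on the vertices of
$T$. The inequality of Section~\ref{sec:estimate} shows that the $G_o$-orbits of
certain half-trees at distance $O(n)$ from $o$ have measure at least of order
$n^{-2}$. If transitivity fails, then $2^n$ of these orbits are pairwise
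disjoint, which is impossible. Beyond the basic properties of amenable groups and
of conditional expectations, the only result quoted in the proof of
Theorems~\ref{thm:B} and~\ref{thm:C} is the existence of the Plancherel trace.

Several classical ideas enter. Restricting a conditional expectation to
multiplication operators goes back to Schwartz \cite{Sc} for discrete groups; see
\cite{LP} for locally compact groups. Cutting a geodesic at each of its vertices
comes from the proof of Haagerup's inequality \cite{Ha}, and
Proposition~\ref{prop:estimate} adapts that argument to averaging projections.
The final count is modelled on the principle that amenability and rapid decay
together force polynomial growth \cite{Jo,Ve}; for rapid decay of Hecke pairs,
see \cite{Sh}. As in \cite{HR}, we work with averaging projections and pass to
the kernel of the modular function.

\section{Preliminaries}

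This section fixes notation and recalls some standard facts, with their short
proofs.

\subsection{Groups acting on trees}

We identify a tree $T$ with its set of vertices. We write $d$ for the distance
and $[x,y]$ for the set of vertices on the geodesic from $x$ to $y$. A
\emph{subtree} is a non-empty convex subset. The two subtrees left by deleting an
edge are called \emph{half-trees}.

\begin{description}
\item[Shadows.] For $x,z\in T$ put $S(x,z)=\{v\in T \mid z\in[x,v]\}$. This is a
half-tree if $z\neq x$, and it is $T$ if $z=x$. Uniqueness of geodesics gives the
following.
\begin{enumerate}[label=(S\arabic*)]
\item If $d(x,z)=d(x,z')$ and $S(x,z)$ meets $S(x,z')$, then $z=z'$.
\item Let $H=S(v,v')$ with $v,v'$ adjacent, and let $x\notin H$. Then
$v\in[x,v']$ and $H=S(x,v')$. Moreover, $S(x,z)\subset H$ for all $z\in H$.
\item The sets $S(x,z)\cap S(y,z)$, for $z\in[x,y]$, partition $T$. They are the
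fibres of the nearest point projection onto $[x,y]$.
\end{enumerate}

\item[Proper actions.] An action of a locally compact group $G$ on $T$ is
\emph{proper} if all vertex stabilisers $G_x$ are compact and open. This holds if
$T$ is locally finite and $G\leq\Aut(T)$ is closed. The group
$G_{x,y}=G_x\cap G_y$ fixes $[x,y]$ pointwise.

A non-amenable group acting properly fixes no vertex, since it is not compact. It
fixes no end either. Indeed, if $G$ fixes the end of a ray $(v_n)$, then the
eventual shift along this ray is a homomorphism $G\to\mathbb Z$. Its kernel is
the increasing union of the compact open groups $G_{v_n}$, so $G$ is amenable.
\end{description}

The next lemma is well known; compare \cite{Ti} and the flipping lemma of
\cite{CS}.

\begin{lemma}\label{lem:tree}
Let a non-amenable locally compact group $G$ act properly on a tree $T$.
\begin{enumerate}[label={\rm(\roman*)}]
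\item Every non-empty $G$-invariant family of pairwise intersecting subtrees has
a common vertex.
\item There is a smallest $G$-invariant subtree.
\item If the action is minimal, then for any half-trees $H,H'$ there is $g\in G$
with $gH\subset H'$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Assume that there is no common vertex. The members avoiding a given vertex
$v$ meet pairwise, so they all lie in one component of $T\setminus\{v\}$. Let
$\sigma(v)$ be the neighbour of $v$ in this component. For adjacent $v,w$,
exactly one of $\sigma(v)=w$ and $\sigma(w)=v$ holds, since otherwise two members
would lie on opposite sides of the edge between $v$ and $w$. So the paths
$v,\sigma(v),\sigma^2(v),\dots$ are rays, and they all define the same end. As
$\sigma$ is equivariant, $G$ fixes this end, a contradiction.

(ii) If two invariant subtrees were disjoint, then $G$ would fix the vertex of
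the first that is nearest to the second. So (i) applies to the family of all
invariant subtrees.

(iii) By minimality, the translates of a half-tree have no common vertex. By (i),
two of them are disjoint. Take disjoint translates $H_1,H_2$ of $H$ and disjoint
translates $K_1,K_2$ of $T\setminus H'$. A subtree meeting both $H_1$ and $H_2$
contains the shortest path between them, so $K_1$ and $K_2$ cannot both do so.
Hence some translate of $H$ misses some translate of $T\setminus H'$, which is
the claim.
\end{proof}

\subsection{Group von Neumann algebras}

We denote the left Haar measure of $A\subset G$ by $|A|$ and the left regular
representation by $\lambda$. The unitaries $u_g=\lambda(g)$ generate
$\rL(G)\subset\bo(\rL^2(G))$.

\begin{description}
\item[Amenability.] The algebra $\rL(G)$ is \emph{amenable} if there is a
conditional expectation $\rE\colon\bo(\rL^2(G))\to\rL(G)$, that is, a unital
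positive $\rL(G)$-bimodule map, which need not be normal.

This property passes to any open subgroup $N\leq G$. Indeed, the right cosets of
$N$ give $\rL^2(G)=\rL^2(N)\otimes\ell^2(N\backslash G)$, with
$\lambda|_N=\lambda_N\otimes1$. Let $q$ be the projection onto $\rL^2(N)$. Then
$qu_gq$ is $\lambda_N(g)$ for $g\in N$ and $0$ otherwise, so $q\rL(G)q=\rL(N)$.
Thus $a\mapsto q\rE(a\otimes1)q$ is a conditional expectation
$\bo(\rL^2(N))\to\rL(N)$.

\item[The Plancherel trace.] If $G$ is unimodular, then $\rL(G)$ has a faithful
normal semifinite trace $\tau$ such that
$\tau(\lambda(f')^*\lambda(f))=\int_G f\overline{f'}$ for
$f,f'\in\mathrm{C}_{\mathrm c}(G)$ \cite[Section VII.3]{Ta}. The norm
$\|a\|_2=\tau(a^*a)^{1/2}$ satisfies $\|a^*\|_2=\|a\|_2$ and
$\|ab\|_2\leq\|a\|_2\|b\|$.

\item[Averaging projections.] Let a unimodular group $G$ act properly on $T$. For
$x\in T$, the operator $p_x=|G_x|^{-1}\lambda(1_{G_x})$ is the projection onto
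the $G_x$-invariant vectors. So $u_kp_x=p_x=p_xu_k$ for $k\in G_x$, and
$u_gp_xu_g^*=p_{gx}$ for $g\in G$. The formula for $\tau$ gives
\begin{equation}\label{eq:trace}
\tau(p_x)=\frac1{|G_x|},\qquad
\|p_xp_y\|_2^2=\tau(p_xp_y)=\frac{|G_{x,y}|}{|G_x|\,|G_y|}.
\end{equation}
\end{description}

\section{The basic estimate for amenable group von Neumann algebras}
\label{sec:estimate}

This section contains all the analysis that we need. Let $G$ be a unimodular
group acting properly on a tree $T$, and let
$\rE\colon\bo(\rL^2(G))\to\rL(G)$ be a conditional expectation. Fix a vertex
$v_0$. For $A\subset T$, let $\chi_A$ be the operator of multiplication by the
indicator function of the open set $\{g\in G\mid gv_0\in A\}$. Put
\[
m(A)=\rE(\chi_A),\qquad \nu_x(A)=\tau\bigl(p_x\,m(A)\,p_x\bigr)\quad(x\in T).
\]
The map $m$ is positive and finitely additive, with $m(T)=1$ and
$u_gm(A)u_g^*=m(gA)$. Consequently, $\nu_x$ is a finitely additive measure of
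total mass $1/|G_x|$, and $\nu_{gx}(gA)=\nu_x(A)$.

\begin{proposition}\label{prop:estimate}
Let $H,H'$ be half-trees with $H\cup H'=T$, and let $x\notin H$ and $y\notin H'$.
Then $\varepsilon=\max\{\nu_x(G_xH),\,\nu_y(G_yH')\}$ satisfies
\[
1\;\leq\;\varepsilon^{1/2}\sum_{z\in[x,y]}|G_z|^{1/2}.
\]
\end{proposition}

\begin{proof}
For $z\in[x,y]$ put $m_z=m\bigl(S(x,z)\cap S(y,z)\bigr)$. By (S3) we have
$\sum_z m_z=1$, and hence
\begin{equation}\label{eq:triangle}
\|p_xp_y\|_2\leq\sum_{z\in[x,y]}\|p_xm_zp_y\|_2 .
\end{equation}
Fix $z$. By (S1), the set $G_xS(x,z)$ is the disjoint union of $[G_x:G_{x,z}]$
translates $kS(x,z)$ with $k\in G_x$. Since $p_xu_k=p_x$, the operator
$p_x\,m(kS(x,z))\,p_x$ does not depend on $k$. Therefore
\begin{equation}\label{eq:average}
p_xm_zp_x\;\leq\;p_x\,m(S(x,z))\,p_x
\;=\;\frac{|G_{x,z}|}{|G_x|}\;p_x\,m(G_xS(x,z))\,p_x ,
\end{equation}
and the same holds with $y$ in place of $x$.

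Assume that $z\in H$, so that $S(x,z)\subset H$ by (S2). Taking the trace in
\eqref{eq:average} for $x$, and the operator norm in \eqref{eq:average} for $y$,
we obtain
\[
\|p_xm_zp_y\|_2^2
\leq\|p_xm_z^{1/2}\|_2^2\,\|m_z^{1/2}p_y\|^2
=\tau(p_xm_zp_x)\,\|p_ym_zp_y\|
\leq\varepsilon\,\frac{|G_{x,z}|\,|G_{y,z}|}{|G_x|\,|G_y|}.
\]
If $z\notin H$, then $z\in H'$, and the same bound follows by taking the adjoint
and exchanging the roles of $x$ and $y$.

Now $G_{x,z}$ and $G_{y,z}$ are subgroups of $G_z$ with intersection $G_{x,y}$.
So $[G_{x,z}:G_{x,y}]\leq[G_z:G_{y,z}]$, that is,
$|G_{x,z}|\,|G_{y,z}|\leq|G_z|\,|G_{x,y}|$. In view of \eqref{eq:trace}, this
gives
\[
\|p_xm_zp_y\|_2\leq\varepsilon^{1/2}\,|G_z|^{1/2}\,\|p_xp_y\|_2 .
\]
Insert this in \eqref{eq:triangle} and divide by $\|p_xp_y\|_2$, which is finite
and non-zero.
\end{proof}

\section{Unimodular groups acting properly on trees}

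We now play the estimate against a family of disjoint half-trees.

\begin{proposition}\label{prop:unimodular}
Let a non-amenable unimodular group $G$ act properly and minimally on a tree $T$,
and assume that $\rL(G)$ is amenable. Let $o,o'$ be adjacent vertices, and let
$v_1,v_2\in S(o,o')$ have the same distance from $o$. Then $v_2\in G_{o,o'}v_1$.
\end{proposition}

\begin{proof}
Assume the contrary, and put $H=S(o,o')$. An element of $G_o$ sending $v_1$ to
$v_2$ would fix $o'$, so there is none. By (S1), the sets $G_oS(o,v_1)$ and
$G_oS(o,v_2)$ are disjoint. Lemma~\ref{lem:tree}(iii) provides $a_1,a_2,c\in G$
with
\[
a_iH\subset S(o,v_i)\subset H\quad(i=1,2),\qquad c(T\setminus H)\subset H .
\]
Let $W_n$ be the set of the $2^n$ words of length $n$ in the letters $a_1,a_2$.
For $w\in W_n$ we have $wH\subset H$, and in particular $o\notin wH$.

\smallskip
\emph{Step 1. The sets $G_owH$, for $w\in W_n$, are pairwise disjoint.}
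There is nothing to prove for $n=0$. Suppose that $ka_iwH$ meets $a_jw'H$, where
$k\in G_o$ and $w,w'\in W_{n-1}$. Then $kS(o,v_i)$ meets $S(o,v_j)$, so $i=j$.
Thus $ka_iH$ meets $a_iH$. By (S2), we have $a_iH=S(o,a_io')$ and
$a_io\in[o,a_io']$. So (S1) shows that $k$ fixes $a_io'$, and hence also $a_io$.
Now $k'=a_i^{-1}ka_i$ lies in $G_o$, and $k'wH$ meets $w'H$. By induction,
$w=w'$.

\smallskip
\emph{Step 2. There is $C>0$ such that $\nu_o(G_owH)\geq C^{-2}(2n+1)^{-2}$ for
all $n$ and all $w\in W_n$.}
Put $g=wcw^{-1}$. Since $H\cup cH=T$, the half-trees $wH$ and $gwH=wcH$ cover
$T$. The first does not contain $o$, and the second does not contain $go$.
Moreover, $\nu_{go}(G_{go}\,gwH)=\nu_o(G_owH)$. So
Proposition~\ref{prop:estimate} yields
\[
1\leq\nu_o(G_owH)^{1/2}\sum_{z\in[o,go]}|G_z|^{1/2}.
\]
The element $g$ is a product of $2n+1$ factors from
$\{a_1^{\pm1},a_2^{\pm1},c\}$. Hence $[o,go]$ is covered by $2n+1$ translates of
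the finite set $F=[o,a_1o]\cup[o,a_2o]\cup[o,co]$. By unimodularity, $|G_z|$
depends only on the orbit of $z$. So the sum above is at most $(2n+1)C$, where
$C=\sum_{z\in F}|G_z|^{1/2}$.

\smallskip
Together, the two steps give
\[
\frac{2^n}{C^2(2n+1)^2}\;\leq\;\sum_{w\in W_n}\nu_o(G_owH)
\;\leq\;\nu_o(T)=\frac1{|G_o|}
\]
for every $n$, which is absurd.
\end{proof}

\section{Proof of Theorems \ref{thm:B} and \ref{thm:C}}

It remains to remove the assumption of unimodularity.

\begin{proof}[Proof of Theorem~\ref{thm:C}]
Let $G_0$ be the kernel of the modular function of $G$. It contains all compact
subgroups, and in particular all vertex stabilisers. So $G_0$ is open and acts
properly. Being open, it is unimodular and $\rL(G_0)$ is amenable. It is
non-amenable because $G/G_0$ is abelian. Its smallest invariant subtree, given by
Lemma~\ref{lem:tree}(ii), is $G$-invariant because $G_0$ is normal, and therefore
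equals $T$. So Proposition~\ref{prop:unimodular} applies to $G_0$. The geodesic
segments starting with the edge $(o,o')$ are exactly the $[o,v]$ with
$v\in S(o,o')$, and the first assertion follows.

For the second assertion, let $\xi$ be an end and let $\eta_1,\eta_2$ be ends
different from $\xi$. Parametrise the lines $\ell_i\colon\mathbb Z\to T$ from
$\xi$ to $\eta_i$ so that $\ell_1(j)=\ell_2(j)$ for $j\leq0$. For each $n\geq1$,
the first assertion gives $k_n\in G$ with $k_n\ell_1(j)=\ell_2(j)$ for
$|j|\leq n$. A cluster point of $(k_n)$ in the compact group $G_{\ell_1(0)}$
fixes $\xi$ and sends $\eta_1$ to $\eta_2$. So the stabiliser of each end is
transitive on the other ends. This is 2-transitivity unless $T$ has exactly two
ends. In that case a closed subgroup of index at most two would fix an end, and
$G$ would be amenable.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
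The group $G$ acts properly. If $\rL(G)$ were amenable, then Theorem~\ref{thm:C}
for segments of length two would say that the action is locally 2-transitive.
\end{proof}

\section{Applications to type I groups and to quotient graphs}

We finish by deducing the other two statements of the introduction.

\begin{proof}[Proof of Theorem~\ref{thm:A}]
Type I von Neumann algebras are amenable, and so is the von Neumann algebra
generated by any representation of a nuclear $\mathrm{C}^*$-algebra \cite{EL}.
Under either hypothesis $\rL(G)$ is therefore amenable, and Theorem~\ref{thm:B}
applies.
\end{proof}

Using Theorem~\ref{thm:C} in place of Theorem~\ref{thm:B}, the same proof gives
\cite[Corollary D]{CKM}.

\begin{proof}[Proof of Theorem~\ref{thm:D}]
As $G^+$ is open and of index at most two, we may assume that $G=G^+$. Let $T_0$
be the smallest invariant subtree, and put $X_0=G\backslash T_0$. By
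Theorem~\ref{thm:C}, the action on $T_0$ is locally 2-transitive. So every vertex
of degree at least three in $T_0$ has degree one in $X_0$. Such a vertex exists,
since otherwise a subgroup of index at most two would fix a vertex or an end.
All other vertices of $X_0$ have degree at most two. Hence $X_0$ is a segment or
a ray.

The distance to $T_0$ descends to $X$. At a vertex outside $X_0$, it decreases
along exactly one edge and increases along all others. So every circuit of $X$
lies in $X_0$, and $X$ is a tree. If $X$ is finite, then this distance is
bounded, and a vertex outside $T_0$ maximising it would be a leaf of $T$. If $T$
is also thick, it follows that $T=T_0$. Then all vertices of $X$ have degree one,
and $X$ is an edge.
\end{proof}

When $\pi_1(X)$ has rank at least two, \cite[Theorem D]{HR} does not assume that
$G$ is non-amenable. This is then automatic, because the free group $\pi_1(X)$ is
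the quotient of $G^+$ by the open subgroup generated by the vertex stabilisers
\cite[Section I.5.4]{Se}.

\end{document}
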